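# A short proof of the Imbert–Jin–Shvydkoy Schauder estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbert, Jin and Shvydkoy proved a space-time $C^{1+\beta}$ estimate for parabolic integro-differential equations of order one, with kernels that are neither even nor smooth in the jump variable. We give a short proof that uses only calculus and quotes no regularity theorem. Evaluating the equation at a maximum point compares the second difference of step $h$ with the second difference of step $2h$, and the estimate follows because $2^{1+\beta}<4$. An explicit example shows that the range of exponents is sharp.

## 1. Introduction

We write $z=(t,x)$ and $\nabla=\nabla_x$. For a function of $x$ or of $z$, we denote the supremum norm by $\|\phi\|$ and the Euclidean Hölder seminorm by $[\phi]_\beta$. The spaces $C^\beta$ and $C^{1+\beta}$ consist of the functions with finite norms
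$$\|\phi\|_{\beta}=\|\phi\|+[\phi]_\beta,\qquad \|\phi\|_{1+\beta}=\|\phi\|+\|D\phi\|_\beta,$$
where $D\phi$ collects all first derivatives.

Let $Q=(-6,0]\times\mathbb R^n$ and consider
$$u_t(t,x)=\mathrm{p.v.}\int_{\mathbb R^n}\big(u(t,x+y)-u(t,x)\big)\,(K+G)(t,x,y)\,dy+f(t,x)\quad\text{in }Q. \tag{1}$$
The kernels are measurable in $y$. For constants $0<\lambda\le\Lambda$, all $z,z'\in Q$ and all $y\ne0$, and with $d=|t-t'|^\alpha+|x-x'|^\alpha$, we assume:

- **(K1)** $K(z,y)=K(z,-y)$;
- **(K2)** $\lambda|y|^{-n-1}\le K(z,y)\le\Lambda|y|^{-n-1}$;
- **(K3)** $|K(z,y)-K(z',y)|\le\Lambda d\,|y|^{-n-1}$;
- **(G1)** $|G(z,y)|\le\Lambda\min(1,|y|^\alpha)\,|y|^{-n-1}$;
- **(G2)** $|G(z,y)-G(z',y)|\le\Lambda\min(d,|y|^\alpha)\,|y|^{-n-1}$.

**Theorem** (Imbert–Jin–Shvydkoy [IJS, Theorem 1.1]). *Let $0<\beta<\alpha\le1$, and let $u\in C^{1+\alpha}(Q)$ solve (1) with $f\in C^\beta(Q)$. Then*
$$\|u\|_{C^{1+\beta}((-1,0]\times\mathbb R^n)}\le C\big(\|u\|_{L^\infty(Q)}+\|f\|_{C^\beta(Q)}\big),$$
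*where $C$ depends only on $n,\lambda,\Lambda,\alpha,\beta$.*

### Previous proofs

The proof in [IJS] takes the case $G=0$ from two substantial results. These are the Hölder estimate of Chang-Lara and Dávila [CD] and the fully nonlinear Schauder theorem of Dong and Zhang [DZ]. It then handles $G$ by perturbation, rescaling and an iteration lemma. Dong, Jin and Zhang [DJZ] later obtained more general Dini and Schauder estimates with drift, by a Campanato argument that also builds on [DZ]. Related linear estimates are due to Mikulevičius and Pragarauskas [MP] and to Jin and Xiong [JX]. Chen, Hu and Nguyen [CHN] treat operators with smooth symbols using fundamental solutions.

The simplest earlier method that I know for estimates of this type is the frequency-localized maximum principle of Wang and Zhang [WZ]. Ling and Zhao [LZ1] developed it for elliptic equations with rough kernels. Li and Zhao [LZ2] developed it for spatial estimates for parabolic equations of order less than one. The method uses the Littlewood–Paley characterization of Hölder spaces and a lower bound for the operator at the maximum of a dyadic block. In [LZ1, LZ2] this lower bound is proved by contradiction, using compactness and the analyticity of band-limited functions.

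### What is new

The contribution of this note is the proof. Put
$$\delta_h\phi(x)=\phi(x+h)+\phi(x-h)-2\phi(x).$$
Expanding both sides verifies the classical identity
$$(4+\delta_h)\,\delta_h=\delta_{2h}. \tag{2}$$
We combine it with an explicit maximum principle, Lemma 1. For $U$ equal to $u$ times a weight in time, the two give
$$4\|\delta_hU\|\le\|\delta_{2h}U\|+CN|h|^{1+\beta},$$
where $N$ is a lower-order norm. The spatial estimate follows by summing a geometric series, and the time regularity is read off from the equation.

To my knowledge, Lemma 1 and this use of it are new. The proof needs no preliminary Hölder estimate, constant-coefficient theory, fundamental solution, Fourier analysis or compactness argument for sequences of functions. Every ingredient is proved below, including the standard facts about Hölder norms.

Several ideas are borrowed. Proving Schauder estimates by the maximum principle goes back to Brandt [B]. Quantitative lower bounds for nonlocal operators at a maximum were developed by Constantin and Vicol [CV] and applied to finite differences in [CTV]. Working at one scale and treating the commutator as a lower-order term is the scheme of [LZ1, LZ2]. Comparing differences of steps $h$ and $2h$ is a device of Marchaud and Zygmund.

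### Conventions

By linearity, assume $\|u\|+\|f\|_\beta\le1$. We use only the times $[-2,0]$ and translate them to $[0,2]$. Thus we work on $S=[0,2]\times\mathbb R^n$ and must bound $u$ in $C^{1+\beta}([1,2]\times\mathbb R^n)$.

Fix $\gamma=\beta/2$. Constants $C$ depend only on $n,\lambda,\Lambda,\alpha,\beta$. For $z\in S$ and $\phi\in C^{1+\gamma}(\mathbb R^n)$, define the frozen operators
$$\mathcal K_z\phi(\xi)=\frac12\int\delta_y\phi(\xi)\,K(z,y)\,dy,\qquad \mathcal G_z\phi(\xi)=\int\big(\phi(\xi+y)-\phi(\xi)\big)\,G(z,y)\,dy,$$
and $\mathcal L_z=\mathcal K_z+\mathcal G_z$. The integrals converge absolutely, by (K2), (G1) and Taylor's inequality
$$|\phi(x+y)-\phi(x)-y\cdot\nabla\phi(x)|\le[\nabla\phi]_s\,|y|^{1+s}\qquad(0<s<1). \tag{3}$$
For fixed $z$, these operators commute with translations. On functions of $(t,x)$, they and $\delta_h$ act in the space variable. By (K1), equation (1) reads
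$$u_t(z)=\mathcal L_zu(z)+f(z).$$
We write $u(t)$ for $u(t,\cdot)$, and $B_r$ for the ball of radius $r$ about the origin.

## 2. The maximum principle

**Lemma 1.** *Let $v\in C^{1+\gamma}(S)$ satisfy $v(0)=0$ and $|v_t(z)-\mathcal K_zv(z)|\le E$ for all $z\in S$. Then for every $h\ne0$,*
$$4\|v\|\le\|(4+\delta_h)v\|+\frac{2^{n+3}}{\lambda|B_1|}\,|h|\,E.$$

*Proof.* We may assume $v\not\equiv0$ and, changing sign if necessary, $\sup v=\|v\|$.

We first add a small bump so that the supremum is attained. Fix $\psi\in C_c^\infty(\mathbb R^n)$ with $0\le\psi\le\psi(0)=1$. Given $0<\varepsilon<\|v\|$, choose $(t_1,x_1)$ with $v(t_1,x_1)>\|v\|-\varepsilon$, and put
$$w(t,x)=v(t,x)+\varepsilon\psi(x-x_1).$$
Then $w(t_1,x_1)>\|v\|$, whereas $w\le\|v\|$ at $t=0$ and outside a compact set. So $w$ attains its maximum at some $z_0=(t_0,x_0)$ with $t_0>0$. In particular $w_t(z_0)\ge0$, also when $t_0=2$.

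The function $g(y)=w(z_0)-w(t_0,x_0+y)$ is nonnegative. With $r=|h|$, (K1) and (K2) give
$$\frac{\lambda}{(2r)^{n+1}}\int_{B_{2r}}g\;\le\int g(y)K(z_0,y)\,dy=-\mathcal K_{z_0}w(z_0)\le w_t(z_0)-\mathcal K_{z_0}w(z_0)\le E+C\varepsilon.$$
On the other hand, for every $y$,
$$\begin{aligned}
g(y+h)+2g(y)+g(y-h)&=4w(z_0)-(4+\delta_h)w(t_0,x_0+y)\\
&\ge4\|v\|-\|(4+\delta_h)v\|-4\varepsilon.
\end{aligned}$$
Average this over $y\in B_r$. Since $y$ and $y\pm h$ lie in $B_{2r}$,
$$4\|v\|-\|(4+\delta_h)v\|-4\varepsilon\le\frac4{|B_r|}\int_{B_{2r}}g\le\frac{2^{n+3}}{\lambda|B_1|}\,r\,(E+C\varepsilon).$$
Let $\varepsilon\to0$. ∎

## 3. Two calculus lemmas

The first lemma contains two textbook facts. We include the proofs for completeness.

**Lemma 2.** *Let $\phi\in C^1(\mathbb R^n)$.*

*(a) If $\|\delta_h\phi\|\le M|h|^{1+\beta}$ for all $h$, then $[\nabla\phi]_\beta\le CM$.*

*(b) If $\|\phi\|\le1$ and $[\nabla\phi]_\beta<\infty$, then $\|\phi\|_{1+\gamma}\le10\,(1+[\nabla\phi]_\beta)^\theta$, where $\theta=\frac{1+\gamma}{1+\beta}<1$.*

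*Proof.* (a) Let $q_h(x)=\phi(x+h)-\phi(x)$. Then $q_h(x)-2q_{h/2}(x)=\delta_{h/2}\phi(x+h/2)$, and $2^kq_{2^{-k}h}\to h\cdot\nabla\phi$ pointwise. Telescoping gives
$$\|q_h-h\cdot\nabla\phi\|\le\sum_{k\ge0}2^kM\,(2^{-k-1}|h|)^{1+\beta}\le CM|h|^{1+\beta}.$$
Moreover,
$$q_h(x+y)-q_h(x)=\big(\delta_{(y+h)/2}\phi-\delta_{(y-h)/2}\phi\big)\Big(x+\frac{y+h}2\Big).$$
Hence $|h\cdot(\nabla\phi(x+y)-\nabla\phi(x))|\le CM|y|^{1+\beta}$ for all $h$ with $|h|=|y|$. This proves (a).

(b) Define $r\in(0,1]$ by $r^{-1-\beta}=1+[\nabla\phi]_\beta$. Inequality (3) with $|y|=r$ gives $\|\nabla\phi\|\le3/r$. Therefore
$$|\nabla\phi(x+y)-\nabla\phi(x)|\le6r^{-1}\min(1,|y|/r)^\beta\le6r^{-1-\gamma}|y|^\gamma,$$
and so $\|\phi\|_{1+\gamma}\le10r^{-1-\gamma}$. ∎

**Lemma 3.** *For $\phi\in C^{1+\gamma}(\mathbb R^n)$, $z,z'\in S$, $h\in\mathbb R^n$ and $0<r\le1$,*
$$\|(\mathcal L_z-\mathcal L_{z'})\phi\|\le C|z-z'|^\beta\,\|\phi\|_{1+\gamma}, \tag{4}$$
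$$\|\mathcal G_z\delta_h\phi\|\le C|h|^\beta\,\|\nabla\phi\|, \tag{5}$$
$$\|\nabla\phi\|+\|\mathcal L_z\phi\|\le C\big(r^\beta[\nabla\phi]_\beta+r^{\beta-1}[\phi]_\beta\big). \tag{6}$$

*Proof.* Let $\rho=|z-z'|$. Since $d\le2\rho^\alpha$, we have $\min(d,1)\le2\rho^\beta$ and $\min(d,|y|^\alpha)\le2\rho^\beta|y|^{\alpha-\beta}$. By (K2), (K3), (G2) and (3), the left side of (4) is at most
$$C\rho^\beta\|\phi\|_{1+\gamma}\int\frac{\min(1,|y|)^{1+\gamma}+\min(1,|y|)\,|y|^{\alpha-\beta}}{|y|^{n+1}}\,dy.$$
The integral is finite because $\gamma>0$ and $0<\alpha-\beta<1$.

For (5), note that $|\delta_h\phi(x+y)-\delta_h\phi(x)|\le4\|\nabla\phi\|\min(|y|,|h|)$. By (G1), $|G(z,y)|\le\Lambda|y|^{\beta-n-1}$. Finally,
$$\int\min(|y|,|h|)\,|y|^{\beta-n-1}\,dy=C|h|^\beta.$$

In (6), the bound for $\|\nabla\phi\|$ follows from (3) with $|y|=r$. In the integrals defining $\mathcal L_z\phi$, the region $|y|>r$ contributes at most $Cr^{\beta-1}[\phi]_\beta$. The region $|y|\le r$ contributes at most $Cr^\beta[\nabla\phi]_\beta$ to $\mathcal K_z\phi$, by (3), and at most $C\|\nabla\phi\|$ to $\mathcal G_z\phi$, by (G1). ∎

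## 4. Proof of the theorem

**Step 1: regularity in space.** Let $p=1/(1-\theta)$, so that $p>2$ and $p-1=p\theta$. Put
$$U=t^pu,\qquad N=1+\sup_{0\le t\le2}t^{p-1}\|u(t)\|_{1+\gamma}<\infty.$$
Then $U(0)=0$ and $U_t(z)=\mathcal L_zU(z)+F(z)$, where $F=t^pf+pt^{p-1}u$. For all $t\in[0,2]$,
$$\|U(t)\|_{1+\gamma}+[F(t)]_\beta\le CN.$$

Fix $h\ne0$, and set $v=\delta_hU$ and $z_\pm=(t,x\pm h)$. Combining the equations at $z_+$, $z_-$ and $z$ gives
$$v_t(z)-\mathcal K_zv(z)=\mathcal G_z\delta_hU(z)+\sum_\pm(\mathcal L_{z_\pm}-\mathcal L_z)U(z_\pm)+\delta_hF(z).$$
By (4) and (5), the right side is at most $CN|h|^\beta$ in absolute value. Lemma 1 and identity (2) therefore yield
$$\|\delta_hU\|\le\tfrac14\|\delta_{2h}U\|+CN|h|^{1+\beta}\qquad\text{for all }h.$$
Apply this to $h,2h,4h,\dots$. Since $U$ is bounded, $4^{-k}\|\delta_{2^kh}U\|\to0$, and we obtain
$$\|\delta_hU\|\le CN|h|^{1+\beta}\sum_{k\ge0}\Big(\frac{2^{1+\beta}}4\Big)^k\le CN|h|^{1+\beta}.$$

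By Lemma 2(a), $t^p[\nabla u(t)]_\beta\le CN$. By Lemma 2(b), for $0<t\le2$,
$$t^{p-1}\|u(t)\|_{1+\gamma}\le10\big(t^p+t^p[\nabla u(t)]_\beta\big)^\theta\le CN^\theta.$$
Thus $N\le CN^\theta$, and so $N\le C$. Consequently
$$\|u(t)\|_{1+\beta}\le C\qquad\text{for }1\le t\le2. \tag{7}$$

**Step 2: regularity in space and time.** From now on, all times lie in $[1,2]$. The equation, (7), and (6) with $r=1$ give $|Du|\le C$. It remains to show that $|Du(z')-Du(z)|\le Cr^\beta$ for $z=(t,x)$ and $z'=(t',x+h)$ at distance $r\in(0,1]$.

Let $\phi=u(t',\cdot+h)-u(t,\cdot)$. Then
$$\begin{aligned}
\nabla u(z')-\nabla u(z)&=\nabla\phi(x),\\
u_t(z')-u_t(z)&=\mathcal L_z\phi(x)+(\mathcal L_{z'}-\mathcal L_z)u(z')+f(z')-f(z).
\end{aligned}$$
By (7), $[\nabla\phi]_\beta\le C$. Hence (4) and (6) give
$$|Du(z')-Du(z)|\le Cr^\beta+Cr^{\beta-1}[\phi]_\beta. \tag{8}$$
It suffices to prove $[\phi]_\beta\le Cr$. Write
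$$\phi=\int_0^1\big(h\cdot\nabla u+(t'-t)\,u_t\big)\big(t+s(t'-t),\,\cdot+sh\big)\,ds. \tag{9}$$

If $t'=t$, then (7) and (9) give $[\phi]_\beta\le Cr$. By (8) and the boundedness of $u_t$, this case shows that $[u_t(\tau)]_\beta\le C$ for every $\tau\in[1,2]$. With this additional bound, (9) gives $[\phi]_\beta\le Cr$ for arbitrary $t$ and $t'$. The theorem is proved. ∎

## 5. Complements

Nothing in this section is needed for the proof above.

**Weaker a priori regularity.** The closing remark of [IJS] states that it is enough to assume $u\in C^{1+\epsilon}(Q)$ for some $\epsilon>0$. Our proof covers this case, since it works for any $\gamma\in(0,\beta)$, with constants depending on $\gamma$, and uses only $u\in C^{1+\gamma}$. In the original time variable, apply it with $\gamma=\min(\epsilon,\beta/2)$ on $[-3,-1]$ and on $[-2,0]$. This gives $u\in C^{1+\beta}([-2,0]\times\mathbb R^n)$. Applying it again with $\gamma=\beta/2$ gives a constant independent of $\epsilon$.

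**The even case.** The strict inequality $\beta<\alpha$ is used only for the contribution of $G$ to (4). When $G=0$, the same proof works for $\beta=\alpha<1$. This recovers the estimate that [IJS] derives from [CD] and [DZ].

**Sharpness.** For general $G$, the strict inequality is necessary.

**Proposition.** *Let $n=1$ and $0<\alpha<1$. The estimate of the theorem fails for $\beta=\alpha$, even for smooth stationary solutions.*

*Proof.* Take $K=1/(\pi y^2)$, so that $\mathcal Ke^{imx}=-|m|e^{imx}$. For an integer $k\ge2$, let
$$G(x,y)=k^{-\alpha}\cos(kx)\,\frac{\operatorname{sgn}y}{y^2}\,\mathbf 1_{\{1/k<|y|<1\}}.$$
Since $k^{-\alpha}|\cos kx-\cos kx'|\le2\min(|x-x'|,1/k)^\alpha$, all hypotheses hold with $\lambda=1/\pi$ and $\Lambda=2$. The operator with kernel $G$ satisfies
$$\mathcal Ge^{imx}=i\,a_mk^{-\alpha}\cos(kx)\,e^{imx},\qquad a_m=2\int_{1/k}^1\frac{\sin my}{y^2}\,dy.$$
Here $|a_m|\le2k$ and $\log k\le a_1\le2\log k$. Put
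$$w=\frac{a_1k^{-\alpha}}2\sum_{m=k\pm1}\frac{\cos mx}m,\qquad u=\sin x+w.$$
Then $\mathcal Kw=-a_1k^{-\alpha}\cos(kx)\cos x=-\mathcal G(\sin x)$. So $u$ solves (1) with
$$f=\sin x-\mathcal Gw=\sin x+\frac{a_1k^{-2\alpha}}2\cos(kx)\sum_{m=k\pm1}\frac{a_m}m\sin mx.$$
We have $\|u\|+\|f\|_\alpha\le C(1+k^{-\alpha}\log k)\le C$, uniformly in $k$. However,
$$u'=\cos x\,\big(1-a_1k^{-\alpha}\sin kx\big).$$
Comparing the points $x=\pm\pi/(2k)$ gives $[u']_\alpha\ge\pi^{-\alpha}\log k$, which tends to infinity with $k$. ∎
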